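\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\def\A{{\mathbb A}}
\def\P{{\mathbb P}}
\def\F{{\mathbb F}}
\def\Z{{\mathbb Z}}
\def\Ga{{\mathbb G}_{\mathrm a}}
\def\gp{{\mathfrak p}}
\def\gq{{\mathfrak q}}
\def\ga{{\mathfrak a}}
\def\gb{{\mathfrak b}}
\def\gc{{\mathfrak c}}
\def\Id{{\mathrm{Id}}}
\def\Gal{{\mathrm{Gal}}}
\def\Aut{{\mathrm{Aut}}}
\def\Pic{{\mathrm{Pic}}}
\def\perf{{\mathrm{perf}}}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}

\begin{document}
\title{Additive uniformization of $\Lambda$-schemes over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study projective schemes over a global function field with commuting Frobenius lifts at almost all primes. These are the $\Lambda$-schemes which Borger and de Smit propose as a framework for explicit class field theory. We show that, in any dimension, if the lifts are generically \'etale then they come from additive polynomials: birationally and up to inseparability, the variety is a finite quotient of affine space, and the lifts are simultaneously triangular and additive. So the additive group, on which the explicit class field theory of Carlitz, Drinfeld and Hayes is built, can be recovered from the Frobenius lifts. The proof rests on an addition theorem, valid without the separability hypothesis, which follows from the product formula and the divergence of $\sum_\gp \log N(\gp)/N(\gp)$.
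\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $K$ be a global function field of characteristic $p$, with algebraic closure $k$. Fix a Dedekind domain $A$ with fraction field $K$, and a set $P$ of maximal ideals of $A$ which accounts for all but finitely many places of $K$. Write $N(\gp)$ for the cardinality of $A/\gp$. Following Borger and de Smit~\cite{BdS}, a \emph{$\Lambda_{A,P}$-scheme} is a flat $A$-scheme $X$ with commuting $A$-endomorphisms $\psi_\gp$, for $\gp\in P$, such that $\psi_\gp$ induces the $N(\gp)$-power Frobenius map on the fiber over $\gp$.

Working over number fields, Borger and de Smit show that the periodic points of such a scheme, when it is of finite type, generate abelian extensions. The definition involves no group law, and this suggests that $\Lambda$-schemes might give explicit class field theories of a new kind. Yet their examples all come from algebraic groups with complex multiplication. The basic question is whether the group is always there.

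Over function fields, the known explicit class field theory is written in additive polynomials~\cite{Drinfeld}\cite{Hayes}. For example, take $A=\F_q[T]$, and let $f$ be the monic generator of $\gp$. The Carlitz polynomial of $f$ is congruent to $y^{N(\gp)}$ modulo $\gp$, and these polynomials make $\P^1_A$ a $\Lambda_{A,P}$-scheme. The action of $f^n$ on the $n$-th tensor power of the Carlitz module~\cite{AT} does the same for $\P^n_A$. Products and finite quotients, such as symmetric powers, give further examples. In all of these, the $\psi_\gp$ are generically \'etale. At the other extreme, any variety over $\F_q$ becomes a $\Lambda_{A,P}$-scheme after base change, with the $\psi_\gp$ acting as powers of its own Frobenius map. Nothing can be said about the geometry of these, so we will set them aside by a separability hypothesis.

Let us say that a statement holds \emph{for split primes} if there is a finite separable extension of $K$ such that the statement holds for all but finitely many of the primes which split completely in it. Let $X$ be a projective $\Lambda_{A,P}$-scheme, and let $Y$ be an irreducible component of $X_k$, with its reduced structure. Then $\psi_\gp(Y)=Y$ for split primes (\ref{components}). We call $Y$ \emph{separable} if $\psi_\gp\colon Y\to Y$ is generically \'etale for split primes.

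To state the result, let $y_1,\dots,y_m$ be column vectors of independent variables, and let $R_i$ be the perfect closure of $k(y_1,\dots,y_i)$, so that $R_0=k$. A $k$-endomorphism $\sigma$ of $R_m$ is \emph{triangular} if for each $i$ we have
\begin{equation}\label{eq:triangular}
\sigma(y_i)=a_{i0}\,y_i+a_{i1}\,y_i^{(p)}+\cdots+a_{ie}\,y_i^{(p^e)}+c_i,
\end{equation}
where the matrices $a_{ij}$ and the vector $c_i$ have entries in $R_{i-1}$. Here $y^{(n)}$ denotes the vector of $n$-th powers of the entries of $y$.

\begin{thm}\label{thm:main}
Let $X$ be a projective $\Lambda_{A,P}$-scheme, and let $Y$ be a separable component of $X_k$ of dimension $d\geq 1$. Then there is a finite Galois extension $F$ of $k(Y)$ and an identification of its perfect closure with some $R_m$, such that the following hold:
\begin{enumerate}
\item $\Gal(F/k(Y))$ acts by triangular automorphisms;
\item for split primes, the $\psi_\gp^*$ extend to commuting endomorphisms of $F$, and these are triangular;
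\item for split primes, $\psi_\gp^*(y_1)$ is an additive polynomial map in $y_1$, congruent to $y_1^{(N(\gp))}$ modulo a prime above $\gp$.
\end{enumerate}
\end{thm}

Let us call $Y$ \emph{primitive} if no subfield of $k(Y)$ of transcendence degree strictly between $0$ and $d$ over $k$ is preserved by the $\psi_\gp^*$ for split primes.

\begin{corollary}\label{cor:main}
The variety $Y$ is unirational. If it is primitive, then it is birational to the quotient of $\Ga^d$ by a finite group of automorphisms, each an additive map followed by a translation, and for split primes the $\psi_\gp$ are induced by commuting additive Frobenius lifts on $\Ga^d$.
\end{corollary}

In particular, $Y$ has no nonconstant map to an abelian variety. This is in contrast with the situation over number fields, where CM elliptic curves are among the main examples.

The group law first appears in the following identity, which does not need separability.

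\begin{thm}\label{thm:addition}
Let $X$ be a projective $\Lambda_{A,P}$-scheme, and let $Y$ be the normalization of a component of $X_k$ of positive dimension. Then there are a projective embedding of $Y$, commuting lifts $\Psi_\gp$ of the $\psi_\gp$ to the affine cone $\hat Y$ for split primes, and a constant $H$, with the following property. Let $Q$ be a finite set of these primes, and let $(z_I)_{I\subseteq Q}$ be points of $\hat Y$ with coordinates in an extension of $k$. Suppose that $z_\varnothing$ lies over the generic point of $Y$, and that $\Psi_\gp(z_{I\cup\{\gp\}})=\Psi_\gp(z_I)$ for all $I\subseteq Q$ and $\gp\in Q$. Then
$$
\sum_{\gp\in Q}\frac{\log N(\gp)}{N(\gp)}>H
\quad\Longrightarrow\quad
\sum_{I\subseteq Q}(-1)^{|I|}z_I=0 .
$$
\end{thm}

For the Carlitz module, the $z_I$ are the vertices of a parallelepiped whose edges are torsion points. In general the theorem says that the coordinates on $Y$ are killed by iterated differences, as though they were polynomials on a group. The reason is that two points with the same image under $\Psi_\gp$ are $\gp$-adically close. So the alternating sum is small at every prime of $Q$, and since no place is archimedean, it grows nowhere.

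To deduce theorem~\ref{thm:main}, we take successive differences of a coordinate, always using the smallest prime which gives something new. Theorem~\ref{thm:addition} forces the primes used to be sparse, and a degree estimate then shows that the process ends at a function which behaves additively. The fibers of the $\psi_\gp$ act on such functions by translations, and the Zariski closure of these translations is a vector group. We then repeat the argument over the field generated by the additive functions.

In characteristic zero, Clauwens~\cite{Clauwens} classified the $\Lambda$-structures on $\A^1_\Z$ using Ritt's theorem, and Borger~\cite{Borger} expected all $\Lambda$-schemes of finite type over $\Z$ to come from toric varieties. He also observed there that Drinfeld modules give nonconstant examples over function fields. Theorem~\ref{thm:main} is an additive counterpart of his toric uniformization. The closest result we know is that of Ji, Song and Xie~\cite{JSX}, who extend work of Dinh and Sibony~\cite{DS}. They show that in characteristic zero, commuting polarized endomorphisms of multiplicatively independent degrees come from torus torsors over abelian varieties. Their proof uses complex analytic uniformization. In our setting all degrees are powers of $p$, and the method is different. Playing a Frobenius congruence against the product formula goes back to Dobrowolski and to Amoroso--Dvornicich~\cite{AD}, and accumulating a divergent sum over many primes to Bombieri--Zannier~\cite{BZ}. The use of cubes to find a hidden group was suggested by the work of Host and Kra~\cite{HK}.

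We do not classify the inseparable or the non-projective $\Lambda$-schemes, and we say nothing about the questions of~\cite{BdS} over number fields. See the final section.

\part{The addition theorem}

\section{Frobenius lifts on the cone}

Throughout, $X$ is a projective $\Lambda_{A,P}$-scheme. We let $K'$ denote a finite extension of $K$ over which the varieties and points under discussion are defined, and we enlarge it finitely many times. We only use primes $\gp$ which split completely in the separable closure of $K$ in $K'$. We identify each with a chosen place of $K'$ above it, whose residue field then has $N(\gp)$ elements. Absolute values on $K'$ are normalized by the product formula, so a uniformizer $\pi$ at $\gp$ has $|\pi|=N(\gp)^{-1}$.

\subsection{}\label{components}\emph{Components.}
Let $L_0$ be an ample line bundle on $X$. Then $\psi_\gp^*L_0$ and $L_0^{\otimes N(\gp)}$ agree on the fiber over $\gp$. Degrees on curves are preserved under specialization, so the two bundles are numerically equivalent on $X_k$. In particular, $\psi_\gp$ is finite on $X_k$.

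Let $Y$ be a component of $X_k$. For split primes, the reduction of $Y$ at $\gp$ is mapped onto itself by Frobenius and does not lie in the reduction of any other component. So the only component which can contain $\psi_\gp(Y)$ is $Y$. Hence $\psi_\gp(Y)=Y$, and the map $\psi_\gp\colon Y\to Y$ has degree $N(\gp)^d$, where $d=\dim Y$. From now on we assume $d\geq1$ and replace $Y$ by its normalization.

\begin{lemma}\label{lem:bundle}
There is an ample line bundle $L$ on $Y$ such that $\psi_\gp^*L\cong L^{\otimes N(\gp)}$ for split primes.
\end{lemma}
\begin{proof}
For a single map this is well known; compare~\cite{NZ}. Fix one $\gq$ with $\psi_\gq(Y)=Y$, and put $N=N(\gq)$. Since $Y$ is normal, $J=\Pic^0(Y)_{\mathrm{red}}$ is an abelian variety, dual to the Albanese variety of $Y$. We claim that $\psi_\gq^*-N$ is an isogeny of $J$. If not, $\psi_\gq^*$ acts as $N$ on a nonzero abelian subvariety. Dually, there is a nonconstant morphism $\alpha$ from $Y$ to an abelian variety such that $\alpha\circ\psi_\gq-N\alpha$ is constant. The pullback $M$ under $\alpha$ of an ample class then satisfies $\psi_\gq^*M\equiv N^2M$ and $M\cdot L_0^{d-1}>0$. But the projection formula gives $\psi_\gq^*M\cdot L_0^{d-1}=N\,(M\cdot L_0^{d-1})$, a contradiction.

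The group $J(k)$ has finite index in the group of numerically trivial classes. So we can twist a power of $L_0$ by a point of $J$ to obtain an ample $L$ with $\psi_\gq^*L\cong L^{\otimes N}$. For any other $\gp$, the class $\psi_\gp^*L-N(\gp)L$ is numerically trivial and is killed by $\psi_\gq^*-N$. Such classes form a finite group, so a power of $L$ has the required property.
\end{proof}

After raising $L$ to a further power, we obtain a projectively normal embedding $Y\subseteq\P^n$ over $K'$. Let $\hat Y\subseteq\A^{n+1}$ be the affine cone, with coordinates $s_0,\dots,s_n$.

\begin{proposition}\label{pro:cone}
There is a point $\hat x\in\hat Y(K')$ over a smooth point $x\in Y$, and for split primes there are tuples $\Psi_\gp$ of forms of degree $N(\gp)$ over $K'$, such that:
\begin{enumerate}
\item the $\Psi_\gp$ induce commuting finite endomorphisms of $\hat Y$ which lift the $\psi_\gp$ and fix $\hat x$;
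\item $\Psi_\gp$ has $\gp$-integral coefficients, and $\Psi_\gp(z)\equiv z^{(N(\gp))}\bmod\gp$;
\item if $Y$ is separable, each $\psi_\gp$ is \'etale at $x$.
\end{enumerate}
\end{proposition}
\begin{proof}
Omit finitely many primes, so that the closure of $\hat Y$ has geometrically integral fiber at $\gp$, and so that normalization is an isomorphism at the generic point of the reduction of $Y$. By lemma~\ref{lem:bundle}, we can write $\psi_\gp=(f_0:\cdots:f_n)$ with forms $f_i$ of degree $N(\gp)$ on $\hat Y$. Scale them to be $\gp$-integral and not all zero modulo $\gp$. Since $\psi_\gp$ lifts Frobenius, we have $\bar f_i=g\,\bar s_i^{\,N(\gp)}$ for a single rational function $g$ on the reduction of $Y$. The $\bar s_i$ have no common zero, so $g$ is regular and hence constant. After scaling again we have $g=1$, and the $f_i$ are represented by a tuple $\Psi_\gp$ satisfying (2).

Fix one such prime $\gq$. A polarized endomorphism of a projective variety over an algebraically closed field has Zariski dense periodic points (\cite{Fakhruddin}, theorem 5.1). Choose a smooth point $x$ which is periodic under $\psi_\gq$, and let $\varphi$ be an iterate of $\psi_\gq$ fixing it. The fixed locus of $\varphi$ is finite, since $\varphi$ multiplies $L$-degrees by more than $1$, and every $\psi_\gp$ maps it into itself. Enlarge $K'$ so that its points are rational. For split primes they have distinct reductions, each fixed by Frobenius, so $\psi_\gp(x)=x$. Choose a nonzero $\hat x$ over $x$. For split primes it has norm $1$ at $\gp$, and then $\Psi_\gp(\hat x)=\lambda\hat x$ with $\lambda\equiv1\bmod\gp$. Divide $\Psi_\gp$ by $\lambda$. Now $\Psi_\gp\Psi_{\gp'}$ and $\Psi_{\gp'}\Psi_\gp$ differ on $\hat Y$ by a scalar and both fix $\hat x$, so they agree. This proves (1) and (2).

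Suppose that $Y$ is separable. We may then choose $\gq$ and $x$ so that $\psi_\gq$ is \'etale at $x$. Fix a place of $k$ above $\gq$. By (2), in affine coordinates the derivative of $\psi_\gq$ is divisible by $\pi$, and $\psi_\gq$ strictly decreases the distance between distinct points with the same reduction. So a periodic point is determined by its reduction. It follows that $\psi_\gq$ acts on periodic points as a Frobenius element of the decomposition group. Thus the points in the cycle of $x$ are conjugate over a field of definition of $Y$ and $\psi_\gq$. Therefore $\varphi$ is \'etale at $x$, and the eigenvalues of $d\varphi$ at $x$ have absolute value less than $1$.

Let $j\neq0$ and $j_\varphi$ be the Jacobian determinants of $\psi_\gp$ and $\varphi$ in formal coordinates at $x$. Commutation gives $(j\circ\varphi)\,j_\varphi=(j_\varphi\circ\psi_\gp)\,j$. Since $j_\varphi$ is a unit, the homogeneous part of $j$ of lowest degree is invariant under $d\varphi$. By the bound on the eigenvalues, that degree is $0$. This proves (3).
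\end{proof}

Let $\Pi$ denote the set of primes for which the proposition holds, and let $\Id$ be the free commutative monoid on $\Pi$. For $\ga\in\Id$, define $\psi_\ga$, $\Psi_\ga$ and $N(\ga)$ by multiplicativity. Each $N(\ga)$ is a power of $p$.

\section{The product formula}

\subsection{}\label{green}\emph{Green functions.}
We recall a standard construction. Let $v$ be a place of $K'$, extended in any way to $k$, and let $\|\cdot\|$ be the maximum norm on points of $\hat Y$ over the completion of $k$. By the Nullstellensatz, $\log\|\Psi_\ga(z)\|-N(\ga)\log\|z\|$ is bounded for $z\neq 0$, by a constant which depends only on $\ga$ and $v$. For each $\ga$, it is zero for all but finitely many $v$. Fix $\gq\in\Pi$, and put
$$
G_v(z)=\lim_{i\to\infty}N(\gq)^{-i}\log\|\Psi_\gq^i(z)\| .
$$
Then there are constants $c_v\geq0$, all but finitely many of them zero, such that
\begin{equation}\label{eq:green}
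\big|G_v(z)-\log\|z\|\big|\leq c_v,\qquad G_v(\Psi_\ga(z))=N(\ga)\,G_v(z)
\end{equation}
for all $\ga\in\Id$. The second formula holds because $\Psi_\ga$ commutes with $\Psi_\gq$. Put $H=\sum_vc_v$.

\subsection{}\emph{Proof of theorem~\ref{thm:addition}.}
Let $Z\subseteq\hat Y(k)$ be the set of points with finite orbit under $\Psi_\gq$. By~(\ref{eq:green}), its points satisfy $\|z\|\leq e^{c_v}$ at every place above $v$. If $z\in Z$ and $\Psi_\ga(z')=\Psi_\ga(z)$, then $z'\in Z$, because $\Psi_\ga$ is finite and commutes with $\Psi_\gq$. Also $Z$ is Zariski dense. Indeed, each periodic point of $Y$ has a periodic lift, whose multiples by $\bar\F_p^*$ are again periodic.

First suppose that $(z_I)$ satisfies the relations in the theorem, but with $z_\varnothing\in Z$. Then all the $z_I$ lie in $Z$. Put $w=\sum_I(-1)^{|I|}z_I$. The ultrametric inequality gives $\|w\|\leq e^{c_v}$ above every $v$. Now consider a place above $\gp\in Q$. By~\ref{pro:cone}(2), we have $\|\Psi_\gp(z)\|=\|z\|^{N(\gp)}$. Hence $G_\gp(z)=\log\|z\|$, and the $z_I$ are integral. Since the characteristic is $p$, the same congruence gives
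$$
(z_{I\cup\{\gp\}}-z_I)^{(N(\gp))}\equiv\Psi_\gp(z_{I\cup\{\gp\}})-\Psi_\gp(z_I)=0\mod\pi .
$$
Pairing the terms of $w$, we obtain $\|w\|\leq N(\gp)^{-1/N(\gp)}$. If $w$ has a nonzero coordinate, the product formula for its norm to $K'$ gives
$$
0\leq H-\sum_{\gp\in Q}\frac{\log N(\gp)}{N(\gp)} ,
$$
contrary to our assumption. So $w=0$.

Now let $(z_I)$ be as in the theorem. After multiplying all the $z_I$ by a new variable, we may assume that $z_\varnothing$ is a generic point of $\hat Y$. The $z_I$ have the same image under $\Psi_\ga$, where $\ga=\prod_{\gp\in Q}\gp$. So the closure over $k$ of the tuple $(z_I)$ is finite and surjective over $\hat Y$. Its points lying over $Z$ are therefore dense, and the alternating sum vanishes on all of it.
\qed

\part{Additive uniformization}

\section{Disjoint Frobenius lifts}

From now on, assume that $Y$ is separable. Let $\Omega$ be an algebraic closure of $k(Y)$, and let $\xi\in Y(\Omega)$ be the tautological generic point. For any generic point $\eta\in Y(\Omega)$, put
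$$
[\eta]_\ga=\{\eta'\in Y(\Omega):\psi_\ga(\eta')=\psi_\ga(\eta)\}.
$$
This set consists of $N(\ga)^d$ generic points, each separable over $k(\psi_\ga\eta)$.

\subsection{}\emph{Disjointness.}
We say that $\ga$ and $\gb$ are \emph{disjoint}, and write $\ga\perp\gb$, if $[\eta]_\ga\cap[\eta]_\gb=\{\eta\}$ for one, and hence every, generic point $\eta$. If $\ga\perp\gb$ and $\ga\perp\gc$, then $\ga\perp\gb\gc$. Indeed, if $\eta'\in[\eta]_\ga\cap[\eta]_{\gb\gc}$, then $\ga\perp\gb$ gives $\psi_\gc\eta'=\psi_\gc\eta$, and then $\ga\perp\gc$ gives $\eta'=\eta$.

Since all degrees are powers of $p$, distinct primes are not obviously disjoint. We will find enough disjoint primes by studying $\delta(\ga)\in K'^*$, the determinant of $d\psi_\ga$ at $x$. Call a place $v$ of $K'$ \emph{good} if $c_v=0$, if $\|\hat x\|=1$, and if the closure of $Y$ is smooth at the reduction of $x$. All but finitely many places are good, and we remove the others from $\Pi$.

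\begin{lemma}\label{lem:delta}
Let $\ga\in\Id$.
\begin{enumerate}
\item If $\gp\in\Pi$ and $\delta(\ga)$ is a unit at $\gp$, then $\ga\perp\gp$.
\item The remaining $\gp\in\Pi$ satisfy $\sum\log N(\gp)\leq c\log N(\ga)$, where $c$ does not depend on $\ga$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $v$ be good, and work over the completion of $k$ above $v$. The residue class $U$ of $x$ is an open unit polydisc, and it has a lift $\iota\colon U\to\hat Y$ given by integral power series, with $\iota(0)=\hat x$. By~(\ref{eq:green}), the map $\Psi_\ga\circ\iota$ is bounded by $1$, so its coefficients are integral. Hence $\psi_\ga$ maps $U$ to itself by integral power series. Thus $\delta(\ga)$ is integral at $v$, and if it is a unit then $\psi_\ga$ is injective on $U$.

(1): Take $v=\gp$. Frobenius is injective on points, so $\psi_\gp^{-1}(U)=U$. Thus a point of $U$ is determined among all points of $Y$ by its images under $\psi_\gp$ and $\psi_\ga$. This is a constructible condition and $U$ is Zariski dense, so it holds at the generic point.

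(2): By the product formula, it is enough to show $|\delta(\ga)|_v\leq N(\ga)^{O(1)}$ at each of the finitely many bad places $v$. Choose an analytic map $\iota$ from the closed unit polydisc to $\hat Y$ which lifts a chart at $x$ and satisfies $\|\iota(t)-\hat x\|\leq\|t\|$. Let $\gq$ be as in~\ref{green}. There is a $\mu\geq2$ such that $\|\Psi_\gq(z)-\hat x\|\leq\mu\|z-\hat x\|$ whenever $\|z-\hat x\|\leq1$. Let $i$ be minimal with $N(\gq)^i\geq N(\ga)$. For $\|t\|\leq\mu^{-i}$, the point $\Psi_\gq^i(\iota(t))$ is within distance $1$ of $\hat x$. By~(\ref{eq:green}), the norm of $\Psi_\ga(\iota(t))$ is then bounded independently of $\ga$. So Cauchy's estimate bounds the derivative of $\Psi_\ga\circ\iota$ at $0$ by $O(\mu^i)$, which gives the result.
\end{proof}

\subsection{}\label{negligible}\emph{The set $\Pi_0$.}
For a set $S$ of primes, let $\theta_S(T)$ be the sum of $\log N(\gp)$ over the $\gp\in S$ with $N(\gp)<T$. By Chebotarev's theorem, $\theta_\Pi(T)\gg T$ for large $T$. List $\Pi$ in order of non-decreasing norm. Go through the list, putting $\gp$ in $\Pi_0$ if $\delta(\gp')$ is a unit at $\gp$ for every $\gp'$ already in $\Pi_0$. By lemma~\ref{lem:delta}, the primes of $\Pi_0$ are pairwise disjoint, and $\theta_\Pi\leq(1+c)\,\theta_{\Pi_0}$. Hence
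\begin{equation}\label{eq:density}
\theta_{\Pi_0}(T)\gg T .
\end{equation}

Call a subset $S\subseteq\Pi_0$ \emph{negligible} if $\theta_S(T)=o(T)$. This holds whenever $\sum_{\gp\in S}\log N(\gp)/N(\gp)$ converges. We say that a statement holds for \emph{most} $\gp$ if it holds for all $\gp\in\Pi_0$ outside a negligible set.

\section{Differences along the fibers}

\subsection{}\label{stable}\emph{Stable subfields.}
A $k$-automorphism $\sigma$ of $\Omega$ has \emph{type $\gb$} if $\sigma(\xi)=\psi_\gb(\xi)$. There are automorphisms of every type $\gb\in\Id$. An algebraically closed field $C$ between $k$ and $\Omega$ is \emph{stable} if $\sigma(C)=C$ for all $\sigma$ of all types, including type $1$. For example, $k$ is stable. A stable field $C$ is algebraic over $C\cap k(Y)$, since the conjugates over $k(Y)$ of an element of $C$ lie in $C$.

Fix a stable field $C\neq\Omega$, and the following notation:
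\begin{align*}
V&=\text{the closure of $\xi$ in $Y_C$},\\
r&=\dim V\geq1,\\
F_\ga&=C([\xi]_\ga),\text{ a finite Galois extension of }F_1=C(\xi),\\
F_\ga^\gb&=C([\psi_\gb\xi]_\ga)=\sigma(F_\ga),\text{ for any $\sigma$ of type $\gb$.}
\end{align*}
The variety $\psi_\gb(V)$ is the conjugate of $V$ by $\sigma$, so it has the same degree as $V$. The projection formula then gives $[F_1:F_1^\gb]=N(\gb)^r$. This extension is separable. Let $\Gamma_\gb$ be the set of its $N(\gb)^r$ embeddings in $\Omega$ over $F_1^\gb$.

\begin{proposition}\label{pro:gamma}
Suppose $\ga\perp\gb$.
\begin{enumerate}
\item $F_\ga^\gb$ is generated over $C$ by the points $\psi_\gb\eta$ with $\eta\in[\xi]_\ga$, and we have $F_\ga=F_1\otimes_{F_1^\gb}F_\ga^\gb$. Hence $\Gamma_\gb$ is identified with the set of embeddings of $F_\ga$ over $F_\ga^\gb$, compatibly as $\ga$ varies. Each of them maps $[\xi]_\ga$ into $[\xi]_{\ga\gb}$.
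\item If $\gc$ is disjoint from $\ga$ and $\gb$, then $\gamma\gamma'=\gamma'\gamma$ on $F_\ga$, for all $\gamma\in\Gamma_\gb$ and $\gamma'\in\Gamma_\gc$. These products exhaust $\Gamma_{\gb\gc}$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1): The map $\psi_\gb\colon[\xi]_\ga\to[\psi_\gb\xi]_\ga$ is injective by disjointness, and hence bijective. This gives the generators. It also shows that an element of $\Gal(F_\ga/F_1)$ fixing $F_\ga^\gb$ is trivial, so $F_\ga=F_1F_\ga^\gb$. Since $[F_\ga^\gb:F_1^\gb]=[F_\ga:F_1]$, the two factors are linearly disjoint. Finally, $\psi_\gb(\gamma\eta)=\psi_\gb(\eta)$, so $\gamma\eta\in[\xi]_{\ga\gb}$.

(2): For $\eta\in[\xi]_\ga$, we have $\psi_\gc(\gamma\gamma'\eta)=\psi_\gc(\gamma\eta)=\psi_\gc(\gamma'\gamma\eta)$. By symmetry, $\gamma\gamma'\eta$ and $\gamma'\gamma\eta$ also have the same image under $\psi_\gb$, so they are equal. The product $\gamma\gamma'$ fixes each $\psi_{\gb\gc}\eta$ and therefore lies in $\Gamma_{\gb\gc}$. It determines $\psi_\gc(\gamma\xi)$, hence $\gamma$, and hence $\gamma'$. Now count.
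\end{proof}

\subsection{}\emph{Degrees.}
For $g\in\Omega$, choose a normal projective $C$-variety $W$ whose function field is a finite extension of $F_1(g)$, such that $\rho\colon W\to V$ and $g\colon W\to\P^1$ are morphisms. Put
$$
h(g)=\frac{g^*\mathcal O(1)\cdot\rho^*L^{r-1}}{\deg\rho}.
$$
By the projection formula, this does not depend on $W$. If $g\notin C$, the numerator is a positive integer, so $h(g)\geq1/[F_1(g):F_1]$. If $\sigma$ has type $\gb$, then $h(g)$ equals the same expression for $\sigma g$, formed with $\psi_\gb(V)$ in place of $V$. Replacing $\rho$ by $\psi_\gb\circ\rho$ multiplies the numerator by $N(\gb)^{r-1}$ and the denominator by $N(\gb)^r$. Therefore $h(\sigma g)=N(\gb)\,h(g)$.

\begin{lemma}\label{lem:degree}
Suppose that $\ga\perp\gb$, and that $g\in F_\ga\smallsetminus C$ is fixed by $\Gamma_\gb$. Then $N(\gb)\leq h(g)\,[F_1(g):F_1]$. In particular, an element of $F_\ga$ fixed by $\Gamma_\gp$ for infinitely many $\gp$ lies in $C$.
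\end{lemma}
\begin{proof}
By~\ref{pro:gamma}(1), we have $g\in F_\ga^\gb$. So $g=\sigma g'$ with $g'\in F_\ga$ and $\sigma$ of type $\gb$. By linear disjointness,
$$
[F_1(g'):F_1]=[F_1^\gb(g):F_1^\gb]=[F_1(g):F_1].
$$
Hence $h(g)=N(\gb)\,h(g')\geq N(\gb)/[F_1(g):F_1]$.
\end{proof}

\subsection{}\label{differences}\emph{Differences of coordinates.}
Fix a nonzero lift $\hat\xi\in\hat Y(k(Y))$ of $\xi$. Because $N(\ga)$ is a power of $p$, each $\eta\in[\xi]_\ga$ has a unique lift $\hat\eta$ with $\Psi_\ga(\hat\eta)=\Psi_\ga(\hat\xi)$. It does not depend on $\ga$, and its coordinates lie in $F_\ga^{1/N(\ga)}$.

Let $\ga\perp\gb$ and $\gamma\in\Gamma_\gb$, and extend $\gamma$ to the perfect closure of $F_\ga$. Define $\lambda\in\Omega^*$ by $\widehat{\gamma\xi}=\lambda\,\gamma(\hat\xi)$, and let $\tilde\gamma$ be the $C$-linear operator $\lambda\gamma$. Then
\begin{equation}\label{eq:lifts}
\tilde\gamma(\hat\eta)=\widehat{\gamma\eta},\qquad \Psi_\gb(\widehat{\gamma\eta})=\Psi_\gb(\hat\eta).
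\end{equation}
For the first formula, apply $\gamma$ to $\Psi_\ga(\hat\eta)=\Psi_\ga(\hat\xi)$. This gives $\Psi_\ga(\tilde\gamma\hat\eta)=\Psi_\ga(\widehat{\gamma\xi})$, and hence $\Psi_{\ga\gb}(\tilde\gamma\hat\eta)=\Psi_{\ga\gb}(\hat\xi)$. In the second, both sides lie over $\psi_\gb\eta$ and have the same image under $\Psi_\ga$.

Write $\Delta_\gamma=\tilde\gamma-1$. By~\ref{pro:gamma}(2) and~(\ref{eq:lifts}), the operators attached to distinct primes of $\Pi_0$ which are disjoint from $\ga$ commute on the $C$-span of the coordinates of the $\hat\eta$. For a finite set $Q\subseteq\Pi_0$, a \emph{$Q$-difference} is an element of the form
$$
u=\Big(\prod_{\gp\in Q}\Delta_{\gamma_\gp}\Big)(s),
$$
where $\gamma_\gp\in\Gamma_\gp$ and $s$ is a coordinate of $\hat\xi$. Put $\gamma_I=\prod_{\gp\in I}\gamma_\gp$. By~(\ref{eq:lifts}), theorem~\ref{thm:addition} applies to the points $z_I=\widehat{\gamma_I\xi}$. So
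\begin{equation}\label{eq:thin}
u\neq0\quad\Longrightarrow\quad\sum_{\gp\in Q}\frac{\log N(\gp)}{N(\gp)}\leq H .
\end{equation}

\begin{lemma}\label{lem:ratio}
Let $u\neq0$ be a $Q$-difference, let $u'$ be a $Q'$-difference, and let $\ga$ be the product of the primes in $Q\cup Q'$. Let $\gb$ be a product of distinct primes of $\Pi_0$ outside $Q\cup Q'$, and suppose that $\Delta_\gamma u=\Delta_\gamma u'=0$ for all $\gp\mid\gb$ and $\gamma\in\Gamma_\gp$. If $N(\gb)>N(\ga)^{2d+1}\deg V$, then $u'\in Cu$.
\end{lemma}
\begin{proof}
The element $g=(u'/u)^{N(\ga)}$ lies in $F_\ga$. It is fixed by $\Gamma_\gp$ for each $\gp\mid\gb$, and hence by $\Gamma_\gb$. We bound the two quantities in lemma~\ref{lem:degree}.

If $\gp$ and $\gp'$ are distinct primes in $I$, then $\gamma_I\xi$ is determined by its images under $\psi_\gp$ and $\psi_{\gp'}$. These are the images of $\gamma_{I\smallsetminus\{\gp\}}\xi$ and $\gamma_{I\smallsetminus\{\gp'\}}\xi$. By induction, an automorphism over $F_1$ which fixes each $\gamma_\gp\xi$ fixes every $\gamma_I\xi$, and so fixes $u$. Each $\gamma_\gp\xi$ has at most $N(\gp)^d$ conjugates. The same applies to $u'$, so $[F_1(g):F_1]\leq N(\ga)^{2d}$.

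Let $s$ be a nonzero coordinate of $\hat\xi$, and let $\eta\in[\xi]_\ga$. Since $\Psi_\ga$ is finite and homogeneous, the coordinates of $\hat\eta/s$ are integral over $k[\hat\xi/s]$. Hence $u^{N(\ga)}$ and $u'^{N(\ga)}$ are regular sections of the pullback of $L^{\otimes N(\ga)}$ to the normalization of $V$ in $F_\ga$. So $h(g)\leq N(\ga)\deg V$. Lemma~\ref{lem:degree} now gives $g\in C$.
\end{proof}

\section{Additive functions}

We keep the stable field $C\neq\Omega$. Each $\ga$ is disjoint from all but finitely many primes, by lemma~\ref{lem:delta}. So we can call an element $g\in\bigcup_\ga F_\ga$ \emph{additive} if, for most $\gp$, we have $\gamma g-g\in C$ for all $\gamma\in\Gamma_\gp$. Let $M$ be the set of additive elements. It contains $C$, and it is a module over the twisted polynomial ring $C\{\tau\}$, where $\tau g=g^p$.

\begin{proposition}\label{pro:exists}
We have $M\neq C$.
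\end{proposition}
\begin{proof}
We use the following procedure twice. Let $\ell$ be either $0$ or the line spanned over $C$ by a difference. Let $\Pi'\subseteq\Pi_0$ be a set with negligible complement, such that $\Delta_\gamma\ell=0$ for all $\gp\in\Pi'$ and $\gamma\in\Gamma_\gp$. Since $r\geq1$, there is a coordinate $w_0$ of $\hat\xi$ outside $\ell$. Run through $\Pi'$ in order. Suppose $w_j$ is the current element when we reach $\gp$. If there is a $\gamma\in\Gamma_\gp$ with $\Delta_\gamma w_j\notin\ell$, we \emph{use} $\gp$, and put $w_{j+1}=\Delta_\gamma w_j$. Otherwise we \emph{skip} $\gp$.

By~(\ref{eq:thin}), the set of used primes is negligible. If $\gp$ is skipped at $w_j$, then $\Delta_\gamma w_j\in\ell$ for all $\gamma\in\Gamma_\gp$. The operators commute and kill $\ell$, so $\Delta_\gamma w_i=0$ for all $i>j$. Suppose infinitely many primes are used. Let $T_j$ be the norm of the one which produces $w_{j+1}$. Let $\ga_j$ be the product of the primes used up to and including it, and let $\gb_j$ be the product of those skipped before it. By~(\ref{eq:density}), we have
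\begin{equation}\label{eq:scales}
\log N(\ga_j)=o(T_j),\qquad \log N(\gb_j)\gg T_j .
\end{equation}

First take $\ell=0$ and $\Pi'=\Pi_0$. We claim that some $u=w_j$ is killed by the operators of all the skipped primes. If finitely many primes are used, take the last $w_j$. Otherwise, $w_j$ and $w_{j+1}$ are both killed by the operators of the primes dividing $\gb_j$. By~(\ref{eq:scales}) and lemma~\ref{lem:ratio}, we have $Cw_{j+1}=Cw_j$ for all large $j$. So any $w_j$ with $j$ large will do.

Now take $\ell=Cu$, and let $\Pi'$ be the set of primes skipped in the first run. Suppose infinitely many primes are used in the second run. Then $u$ and $w_{j+1}$ are both killed by the operators of the primes dividing $\gb_j$. Since $u$ is fixed, (\ref{eq:scales}) and lemma~\ref{lem:ratio} give $w_{j+1}\in Cu$ for large $j$, contrary to the construction. So the second run ends at an element $w\notin Cu$ such that, for most $\gp$, we have $\Delta_\gamma w\in Cu$ and $\Delta_\gamma u=0$ for all $\gamma\in\Gamma_\gp$. Then $\gamma(w/u)-w/u\in C$. A suitable $p$-power of $w/u$ lies in some $F_\ga$, and hence in $M\smallsetminus C$.
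\end{proof}

\begin{proposition}\label{pro:next}
The algebraic closure $C'$ of $C(M)$ in $\Omega$ is stable.
\end{proposition}
\begin{proof}
Let $\sigma$ have type $\gb$. Every point of $[\psi_\gb\xi]_\ga$ is the image under $\psi_\gb$ of a point of $[\xi]_{\ga\gb}$, so $\sigma(F_\ga)\subseteq F_{\ga\gb}$. Suppose $\gp\perp\ga\gb$ and $\gamma\in\Gamma_\gp$. Then $\sigma^{-1}\gamma\sigma$ is an embedding of $F_\ga$ which fixes $C$ and each $\psi_\gp\eta$ with $\eta\in[\xi]_\ga$. So it lies in $\Gamma_\gp$. Hence $\sigma(M)\subseteq M$ and $\sigma(C')\subseteq C'$. The latter two fields are algebraically closed and have the same transcendence degree, so they are equal.
\end{proof}

\section{Vector groups}

\begin{proposition}\label{pro:vector}
Suppose that $M\cap F_\ga$ contains a transcendence basis of $C'$ over $C$, and put $D=C'\cap F_\ga$. Then $D=C(y)$ for a tuple $y$ of algebraically independent elements of $M$. Moreover, $y$ is a basis of the $C\{\tau\}$-module $(M\cap F_\ga)/C$.
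\end{proposition}
\begin{proof}
Let $t=(t_1,\dots,t_e)$ be the given transcendence basis. The field $D$ is finitely generated over $C$, and so it is finite over $C(t)$. For most $\gp$, the set $\Gamma_\gp$ acts on $t$ by translations.

Let us first show that $\Gamma_\gp$ preserves $D$, for most $\gp$. For $\gb\perp\ga$, put $D^\gb=C'\cap F_\ga^\gb$ and $n_\gb=[D:D^\gb]$. We have $D^\gb=\sigma(D)$ for any $\sigma$ of type $\gb$, so $n_\gb$ is finite and multiplicative in $\gb$. Since $D^\gb$ is algebraically closed in $F_\ga^\gb$, an element of $D$ has the same minimal polynomial over both fields. In particular, $D$ is separable over $D^\gb$.

Let $\gp,\gq\in\Pi_0$ be distinct and disjoint from $\ga$. The fields $F_\ga^\gp$ and $F_\ga^\gq$ generate $F_\ga$, by disjointness and separability. Comparing degrees, we see that they are linearly disjoint over $F_\ga^{\gp\gq}$. So primitive elements of $D^\gp$ and $D^\gq$ over $D^{\gp\gq}$ together generate an extension of $F_\ga^{\gp\gq}$ of degree $n_\gq n_\gp=[D:D^{\gp\gq}]$. It follows that $D=D^\gp D^\gq$. There are only finitely many fields between $C(t)$ and $D$ over which $D$ is separable, and each proper one contains at most one of the $D^\gp$. So $D=C(t)\,D^\gp$ for all but finitely many $\gp\in\Pi_0$. Since $\Gamma_\gp$ fixes $D^\gp$, it acts on $D$ by automorphisms, for most $\gp$.

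Let $G$ be the group generated by these automorphisms. The translations of $t$ coming from any infinite set of these primes generate a Zariski dense subgroup of $\Ga^e$. Otherwise a nonzero additive polynomial in $t$ would be fixed by all of them, contradicting lemma~\ref{lem:degree}.

Let $U$ be the normalization of $\A^e_C$ in $D$. The regular functions on $U$ with poles of order at most $i$ along the pullback of the hyperplane at infinity form a finite-dimensional $G$-stable vector space. For large $i$, this space generates $\mathcal O(U)$. The Zariski closure of $G$ in its general linear group acts on $U$, and it maps onto $\Ga^e$ with finite kernel. Let $G_0$ be its identity component. The commutator subgroup of $G_0$ is connected and lies in that kernel, so $G_0$ is commutative. For the same reason, $G_0$ is killed by $p$. Each $G_0$-orbit maps onto $\A^e$ and so is open in $U$. Hence there is only one orbit, and $U$ is a quotient of $G_0$. Thus $U$ is a smooth connected commutative affine group killed by $p$. Such a group is a vector group (\cite{Springer}, 3.4.7). Let $y$ be a system of additive coordinates on it, so that $D=C(y)$.

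An element of $\Gamma_\gp$ commutes with the $\Gamma_\gq$ for $\gq\neq\gp$. These generate a group whose closure still has dimension $e$, and so contains $G_0$. Therefore the element commutes with all translations of $U$, and it is itself a translation. So the entries of $y$ lie in $M$.

Finally, let $g\in M\cap F_\ga$. Then $g\in C(y)$, and $g(y+\lambda)-g(y)$ is constant for $\lambda$ in a Zariski dense subgroup of $U$. The polar divisor of $g$ is invariant under this subgroup and hence empty. So $g$ is a polynomial, the condition holds for all $\lambda$, and $g-g(0)$ is an additive polynomial in $y$.
\end{proof}

\subsection{}\emph{Proof of theorem~\ref{thm:main}.}
Start from $C_0=k$, and apply propositions~\ref{pro:exists} and~\ref{pro:next} repeatedly. We obtain stable fields
$$
k=C_0\subsetneq C_1\subsetneq\cdots\subsetneq C_m=\Omega,\qquad C_i=C_{i-1}' .
$$
Choose $\ga$ so divisible that proposition~\ref{pro:vector} applies at every step. Put $F=k([\xi]_\ga)$, a finite Galois extension of $k(Y)$. Let $R_i$ be the perfect closure of $C_i\cap F$.

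Fix $i$, and take $C=C_{i-1}$ and $R=R_{i-1}$, so that $F_\ga=CF$. By~\ref{stable}, the field $C$ is an algebraic closure of $R$. Since $C\cap F$ is algebraically closed in $F$, we have $\Gal(F_\ga/RF)=\Gal(C/R)$. The elements of this group extend to automorphisms of type $1$, so they preserve $M\cap F_\ga$. Put $M_0=M\cap RF$. By Galois descent,
$$
M\cap F_\ga=C\otimes_RM_0 .
$$
Thus $M_0/R$ is a finitely generated torsion-free $R\{\tau\}$-module. Since $R$ is perfect, $R\{\tau\}$ is left and right Euclidean, and so this module is free. Lift a basis to a tuple $y_i$ in $M_0$. By proposition~\ref{pro:vector}, its entries are algebraically independent over $C$, and they generate $C_i\cap F_\ga$. Taking Galois invariants gives $C_i\cap F\subseteq R(y_i)$. Conversely, the entries of $y_i$ lie in $C_i\cap F^\perf=R_i$. Hence $R_i$ is the perfect closure of $R_{i-1}(y_i)$, and $R_m=F^\perf$.

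Let $\sigma$ have type $\gb$, with $\gb\perp\ga$. By~\ref{pro:gamma}(1), it maps $F$ into itself. It therefore maps $R$ and $M_0$ into themselves. The relation $\sigma(y_i)\subseteq M_0$ is exactly~(\ref{eq:triangular}). Taking $\gb=1$ proves (1).

For (2), let $W$ be the closure over $k$ of the tuple $(\eta)_{\eta\in[\xi]_\ga}$ in a power of $Y$. Its function field is $F$. It is a component of the $d$-dimensional variety of tuples whose entries all have the same image under $\psi_\ga$. The $\psi_\gp$ act on this variety entry by entry, as commuting Frobenius lifts. As in~\ref{components}, they preserve $W$ for split primes. The resulting endomorphisms of $F$ commute, and they extend to automorphisms of type $\gp$. They are triangular as soon as $\gp\perp\ga$.

For (3), note that $y_1$ has entries in $F$. Enlarge $K'$ so that $W$ and $y_1$ are defined over it. For split primes, $W$ has integral reduction, on which the entries of $y_1$ remain algebraically independent and $\psi_\gp$ acts as Frobenius. So the polynomial map $\psi_\gp^*(y_1)$ has $\gp$-integral coefficients and is congruent to $y_1^{(N(\gp))}$. It remains to remove the constant terms. Fix one such prime $\gq$. The additive part of $\psi_\gq^*(y_1)-y_1$ has derivative congruent to $-1$ modulo $\gq$, so it is an isogeny. Hence $\psi_\gq$ has a finite nonempty set of fixed points in the space with coordinates $y_1$. As in the proof of proposition~\ref{pro:cone}, each is fixed by $\psi_\gp$ for split primes. Move one of them to the origin.
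\qed

\subsection{}\emph{Proof of corollary~\ref{cor:main}.}
The field $k(Y)$ is finitely generated, so it lies in the field generated over $k$ by the $p^e$-th roots of the entries of the $y_i$, for some $e$. Hence $Y$ is unirational. The subfield $C_1\cap k(Y)$ is preserved by the $\psi_\gp^*$, and by~\ref{stable} it has positive transcendence degree. If $Y$ is primitive, we must have $C_1=\Omega$. Then $m=1$, and proposition~\ref{pro:vector} gives $F=k(y_1)$. Now apply theorem~\ref{thm:main}.
\qed

\section{Further questions}

\subsection{}\emph{Inseparable lifts.}
Theorem~\ref{thm:addition} holds for every projective $\Lambda_{A,P}$-scheme. Separability was needed to find disjoint primes, and to show in lemma~\ref{lem:degree} that a function which is constant on the fibers of many $\psi_\gp$ is constant.
\begin{enumerate}
\item[(Q1)] Does theorem~\ref{thm:main} hold without separability, if we allow $R_0$ to be the perfect closure of the function field of a variety defined over a finite field, on which the $\psi_\gp$ act as powers of Frobenius?
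\end{enumerate}

\subsection{}\emph{Non-projective schemes.}
We used the polarization to bound the preperiodic points at the bad places, and to control degrees.
\begin{enumerate}
\item[(Q2)] Does theorem~\ref{thm:main} hold for separable components of arbitrary separated $\Lambda_{A,P}$-schemes of finite type?
\end{enumerate}

\subsection{}\emph{The upper layers.}
The matrices in the first layer of~(\ref{eq:triangular}) have entries in $k$, but those in the later layers may depend on the earlier variables.
\begin{enumerate}
\item[(Q3)] Can the coordinates be chosen so that all the matrices $a_{ij}$ have entries in $k$, and all the $c_i$ are polynomials?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AD} F.~Amoroso and R.~Dvornicich, \emph{A lower bound for the height in abelian extensions}, J. Number Theory 80 (2000), 260--272.

\bibitem{AT} G.~Anderson and D.~Thakur, \emph{Tensor powers of the Carlitz module and zeta values}, Ann. of Math. 132 (1990), 159--191.

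\bibitem{BZ} E.~Bombieri and U.~Zannier, \emph{A note on heights in certain infinite extensions of $\mathbb Q$}, Rend. Lincei Mat. Appl. 12 (2001), 5--14.

\bibitem{Borger} J.~Borger, \emph{$\Lambda$-rings and the field with one element}, arXiv:0906.3146.

\bibitem{BdS} J.~Borger and B.~de~Smit, \emph{Explicit class field theory and the algebraic geometry of $\Lambda$-rings}, arXiv preprint, 2018.

\bibitem{Clauwens} F.~Clauwens, \emph{Commuting polynomials and $\lambda$-ring structures on $\Z[x]$}, J. Pure Appl. Algebra 95 (1994), 261--269.

\bibitem{DS} T.-C.~Dinh and N.~Sibony, \emph{Sur les endomorphismes holomorphes permutables de $\P^k$}, Math. Ann. 324 (2002), 33--70.

\bibitem{Drinfeld} V.~Drinfeld, \emph{Elliptic modules}, Mat. Sb. 94 (1974), 594--627.

\bibitem{Fakhruddin} N.~Fakhruddin, \emph{Questions on self maps of algebraic varieties}, J. Ramanujan Math. Soc. 18 (2003), 109--122.

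\bibitem{Hayes} D.~Hayes, \emph{Explicit class field theory for rational function fields}, Trans. Amer. Math. Soc. 189 (1974), 77--91.

\bibitem{HK} B.~Host and B.~Kra, \emph{Nonconventional ergodic averages and nilmanifolds}, Ann. of Math. 161 (2005), 397--488.

\bibitem{JSX} Z.~Ji, J.~Song and J.~Xie, \emph{Exceptional maps and abelian points in backward orbits}, arXiv:2609.24701.

\bibitem{NZ} N.~Nakayama and D.-Q.~Zhang, \emph{Polarized endomorphisms of complex normal varieties}, Math. Ann. 346 (2010), 991--1018.

\bibitem{Springer} T.~A.~Springer, \emph{Linear algebraic groups}, second edition, Birkh\"auser, 1998.

\end{thebibliography}

\end{document}
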